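\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bI{\mathbf{I}}
\newcommand\bJ{\mathbf{J}}
\newcommand\cC{\mathcal{C}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cM{\mathcal{M}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\ball{\mathbb{B}}
\newcommand\ep{\varepsilon}
\newcommand\la{\lambda}
\newcommand\qed{\hspace*{\fill}$\blacksquare$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the weak approachability theorem for generalized quitting games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Blackwell approachability in repeated games where some actions freeze the play forever. For these generalized quitting games, Flesch, Laraki and Perchet gave a geometric condition that makes a convex set weakly approachable, and a second one whose failure makes it weakly excludable. Their proof uses calibration and a case analysis built on the two types of Big-Match games.

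We give a short, self-contained proof of both statements, for all payoff evaluations. After one coordinate is added to the payoffs, the first condition yields Blackwell's classical condition for a cone, in a repeated game without absorption. A single computation carries Blackwell's strategy back to the quitting game. The same computation provides the excluding strategy.
\end{abstract}

\section{Introduction}

We revisit the main theorem of Flesch, Laraki and Perchet~\cite{FLP} on quitting games with vector payoffs, and we reduce it to the original argument of Blackwell~\cite{Bla56}.\smallskip

\textbf{In an approachability problem,} player~1 tries to bring the average of a stream of vector payoffs close to a target set $\cC$, whatever player~2 does. Blackwell showed that, in a repeated game, he can do so for a closed convex $\cC$ exactly when each mixed action of player~2 has a reply with expected payoff in $\cC$. Approachability is called weak when the strategy may depend on the horizon, see Vieille~\cite{Vie92}.\smallskip

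\textbf{In a generalized quitting game,} either player may have actions that make the current payoff permanent. One stage can then carry most of the total weight, whereas Blackwell's argument needs each stage to carry little. Flesch, Laraki and Perchet nevertheless obtained a sufficient condition and a necessary condition for weak approachability. Their proof of sufficiency starts from a weighted calibration lemma, adapted from Mannor, Perchet and Stoltz~\cite{MPS}. It treats in turn the games where only player~2 can quit, those where only player~1 can quit, and the general case, with a structural lemma and a strategy analysis for each. Necessity is then deduced by applying sufficiency to player~2.\smallskip

\textbf{Main contributions:} Our proof has no calibration, no case analysis and no stage weights that depend on the play in the auxiliary game. We replace the target by a cone. The contribution of a stage then splits, up to a small error, into two terms. The first is of the order of the weight of the stage, and Blackwell's strategy keeps its partial sums near the cone on every play, so in particular at the time of absorption. The second can be large, but it lies in the cone, and adding a vector of a convex cone never increases the distance to that cone. Beyond elementary convexity and probability, we use only von Neumann's minimax theorem.\smallskip

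\textbf{Related literature:} Apart from~\cite{FLP}, the closest work is that of Ragel~\cite{Rag}, who proved the theorem for all absorbing games, and with strategies of bounded memory. To do so he extends approachability to stage weights that depend on the past and on the current action of player~1. (We rely here on the abstract of~\cite{Rag}, and have not compared individual steps with its full text.) Our argument also covers absorbing games and needs no such extension, but it says nothing about memory.

The separate ingredients are known, and only the reduction that combines them is offered as new. Lifting a target to a cone is taken from Abernethy, Bartlett and Hazan~\cite{ABH}. Perturbed actions $\bx+\la\alpha$ underlie the formula of Laraki~\cite{Lar} for the asymptotic value of absorbing games. Taking for $\la$ the ratio of the current weight to the remaining weight is a familiar device, see Ziliotto~\cite{Zil}. The quitting probabilities used in~\cite{FLP}, when only player~1 can quit, are of this form. We also borrow from~\cite{FLP} the idea of sending the perturbation of player~2 to infinity. Finally, Kwon, Wan and Ziliotto~\cite{KWZ} run Blackwell's strategy for a cone in a different auxiliary problem, to obtain the uniform value of absorbing games with scalar payoffs.

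\section{Model and Main Results}

This section recalls the setting and the theorem of~\cite{FLP}.

\paragraph{Generalized quitting games.} The players have finite action sets $\bI$ and $\bJ$, with possibly empty subsets $\cI^\star\subset\bI$ and $\cJ^\star\subset\bJ$ of quitting actions. The payoffs $g(i,j)$ lie in the closed Euclidean unit ball $\ball$ of $\R^d$. At each stage $t\geq1$, knowing the past, the players simultaneously choose $i_t\in\bI$ and $j_t\in\bJ$. Let $t^\star\leq\infty$ be the first stage at which one of these actions is quitting. The pair $(i_{t^\star},j_{t^\star})$ is repeated at all later stages. Behavior strategies are denoted by $\sigma$ for player~1 and $\tau$ for player~2.

\paragraph{Mixed actions.} We write $\Delta(\bI)$ for the probabilities on $\bI$ and $\cM(\bI)$ for the finite nonnegative measures, and likewise for $\bJ$. The mass of a measure $\alpha$ is $|\alpha|$. Put $p^\star(i,j)=1$ if $i\in\cI^\star$ or $j\in\cJ^\star$, and $p^\star(i,j)=0$ otherwise. Put $g^\star(i,j)=p^\star(i,j)g(i,j)$. Every function on $\bI\times\bJ$ is extended bilinearly.

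\paragraph{Objectives.} An evaluation is a sequence $\theta=(\theta_t)_{t\geq1}$ of nonnegative weights with sum~$1$. It defines the expected payoff
\[
\gamma_\theta(\sigma,\tau)=\E_{\sigma,\tau}\sum_{t\geq1}\theta_t\,g(i_t,j_t).
\]
Let $\|\theta\|_2=(\sum_t\theta_t^2)^{1/2}$. This equals $1/\sqrt N$ for the average over $N$ stages and $\sqrt{\la/(2-\la)}$ for the $\la$-discounted evaluation.

Let $d_\cC$ denote the Euclidean distance to a set $\cC\subset\R^d$. The set is \emph{weakly approachable} by player~1 if
\[
\forall\ep>0,\ \exists\eta>0,\ \forall\theta\text{ with }\|\theta\|_2\leq\eta,\ \exists\sigma,\ \forall\tau,\qquad d_\cC(\gamma_\theta(\sigma,\tau))\leq\ep.
\]
It is \emph{weakly excludable} if, for some $\delta>0$, the set $\{z: d_\cC(z)\geq\delta\}$ is weakly approachable by player~2.

\paragraph{Approachability conditions.} For $\bx\in\Delta(\bI)$, $\alpha\in\cM(\bI)$, $\by\in\Delta(\bJ)$ and $\beta\in\cM(\bJ)$, let
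\[
\Phi(\bx,\alpha,\by,\beta)=\frac{g(\bx,\by)+g^\star(\alpha,\by)+g^\star(\bx,\beta)}{1+p^\star(\alpha,\by)+p^\star(\bx,\beta)}.
\]
This is a convex combination of payoffs, so it lies in $\ball$. The two conditions are
\begin{align}
\sup_{\by}\ \inf_{\bx}\ \inf_{\alpha}\ \sup_{\beta}\ d_\cC\big(\Phi(\bx,\alpha,\by,\beta)\big)&=0,\tag{S}\label{S}\\
\sup_{\by}\ \sup_{\beta}\ \inf_{\bx}\ \inf_{\alpha}\ d_\cC\big(\Phi(\bx,\alpha,\by,\beta)\big)&=0.\tag{N}\label{N}
\end{align}
They are Conditions (1) and (3) in the arXiv version of~\cite{FLP}. There the extrema over $\by$ and $\bx$ are written as a maximum and a minimum. We do not need them to be attained.

\paragraph{Main results.} We prove Theorem~1 of~\cite{FLP}.

\begin{theorem}[Flesch, Laraki and Perchet]\label{main}
Let $\cC\subset\R^d$ be nonempty and convex.
\begin{description}
\item \textsc{Sufficiency:} Under Condition \eqref{S}, player~1 can weakly approach $\cC$.
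\item \textsc{Necessity:} When Condition \eqref{N} fails, player~2 can weakly exclude $\cC$. Hence every weakly approachable $\cC$ satisfies Condition \eqref{N}.
\end{description}
\end{theorem}

Both players' strategies are built for every evaluation. The theorem therefore also holds when the definitions are restricted to $N$-stage averages, or to discounted payoffs.

\paragraph{Outline of the Paper.} Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:ex} works out the approaching strategy in a Big-Match game.

\section{Necessary and Sufficient Conditions for Weak Approachability}\label{sec:proof}

We first compute the payoff generated by perturbed mixed actions. Necessity follows at once, and sufficiency follows by adding Blackwell's argument.

\subsection{Auxiliary Tools: Cones and Perturbed Actions}

Add a coordinate to the payoffs by setting
\[
G(i,j)=(g(i,j),1),\qquad G^\star(i,j)=(g^\star(i,j),p^\star(i,j)).
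\]
These vectors of $\R^{d+1}$ have norm at most $\sqrt2$. For a nonempty compact $D\subset\ball$, let
\[
K(D)=\{s(z,1): s\geq0,\ z\in D\}.
\]
This is a closed cone, and it is convex if $D$ is. We pass from $D$ to $K(D)$ and back by the two facts
\begin{gather}
\Phi(\bx,\alpha,\by,\beta)\in D\ \Longrightarrow\ G(\bx,\by)+G^\star(\alpha,\by)+G^\star(\bx,\beta)\in K(D),\label{up}\\
d_D(v)\leq\sqrt2\;d_{K(D)}\big((v,1)\big)\quad\text{for all }v\in\R^d.\label{down}
\end{gather}
The first holds because the vector on its right consists of the numerator and the denominator of $\Phi$. The second holds because, for $z\in D$ and $s\geq0$,
\[
\|v-z\|\leq\|v-sz\|+|s-1|\leq\sqrt2\,\|(v,1)-s(z,1)\|.
\]

Given an evaluation $\theta$, let $\Theta_t=\sum_{s\geq t}\theta_s$ and $\la_t=\theta_t/\Theta_t\in[0,1]$, with $0/0=0$. We say that player~1 \emph{plays the pair} $(\bx_t,\alpha_t)\in\Delta(\bI)\times\cM(\bI)$ at stage $t$ if he uses the mixed action
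\[
\xi_t=w_t(\bx_t+\la_t\alpha_t),\qquad\text{where }w_t=\frac1{1+\la_t|\alpha_t|}.
\]

\begin{lemma}\label{payoff}
Suppose that, at each stage $t\leq t^\star$, the strategy $\sigma$ plays a pair $(\bx_t,\alpha_t)$ determined by the past, with $|\alpha_t|\leq M$. Then, for every $\tau$, the vector $(\gamma_\theta(\sigma,\tau),1)$ is within distance $2\sqrt2\,M(M+3)\|\theta\|_2$ of
\begin{equation}\label{V}
V=\E\sum_{t\leq t^\star}\Big[\theta_t\big(G(\bx_t,j_t)+G^\star(\alpha_t,j_t)\big)+w_t\Theta_{t+1}G^\star(\bx_t,j_t)\Big].
\end{equation}
The same holds with the roles of the players exchanged.
\end{lemma}

\noindent\textbf{Proof.} The vector $G^\star(i_t,j_t)$ is zero before stage $t^\star$. At stage $t^\star$ it equals $G(i_t,j_t)$, which is then repeated with total weight $\Theta_{t+1}$. Hence
\begin{equation}\label{identity}
(\gamma_\theta(\sigma,\tau),1)=\E\sum_{t\leq t^\star}\big[\theta_tG(i_t,j_t)+\Theta_{t+1}G^\star(i_t,j_t)\big].
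\end{equation}
The event $\{t\leq t^\star\}$ is determined by the past. On it, $i_t$ has law $\xi_t$ given the past and $j_t$. We may thus replace $i_t$ by $\xi_t$ in \eqref{identity}. All these series, including \eqref{V}, converge absolutely in expectation, since $\|G^\star\|\leq\sqrt2\,p^\star$, $w_t\bx_t\leq\xi_t$ and $\E\sum_{t\leq t^\star}p^\star(\xi_t,j_t)=\mathbb P(t^\star<\infty)\leq1$.

As $\la_t\Theta_{t+1}=(1-\la_t)\theta_t$, the $t$-th term of \eqref{identity}, with $\xi_t$ in place of $i_t$, differs from that of \eqref{V} by
\[
\theta_t\,G(\xi_t-\bx_t,j_t)-\theta_t\big(1-w_t(1-\la_t)\big)G^\star(\alpha_t,j_t).
\]
Here $\xi_t-\bx_t=w_t\la_t(\alpha_t-|\alpha_t|\bx_t)$ and $1-w_t(1-\la_t)=w_t\la_t(1+|\alpha_t|)$. So the difference has norm at most $\sqrt2\,M(M+3)\,\theta_t\la_t$.

It remains to see that $\sum_t\theta_t\la_t\leq2\|\theta\|_2$. The stages with $\Theta_t\leq\|\theta\|_2$ form a tail of total weight at most $\|\theta\|_2$. At the other stages $\theta_t\la_t\leq\theta_t^2/\|\theta\|_2$, and these bounds add up to at most $\|\theta\|_2$.\qed

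\subsection{Condition \eqref{N} is Necessary}

\begin{proposition}\label{nec}
If Condition \eqref{N} fails, then player~2 weakly excludes $\cC$ by playing one fixed pair $(\by,\beta)$ at every stage.
\end{proposition}

\noindent\textbf{Proof.} There are $\by$, $\beta$ and $\delta>0$ such that $\Phi(\bx,\alpha,\by,\beta)$ belongs to $D=\{z\in\ball:d_\cC(z)\geq\delta\}$ for all $\bx$ and $\alpha$. The convex cone
\[
Q=\big\{G(\mu,\by)+G^\star(\mu,\beta)+G^\star(\nu,\by):\ \mu,\nu\in\cM(\bI)\big\}
\]
is contained in $K(D)$. For $\mu\neq0$ this is \eqref{up} with $\bx=\mu/|\mu|$ and $\alpha=\nu/|\mu|$, and the case $\mu=0$ follows because $K(D)$ is closed.

Let $\tau$ always play the pair $(\by,\beta)$, and apply Lemma~\ref{payoff} to player~2 with $M=|\beta|$. Each term
\[
\theta_t\big(G(i_t,\by)+G^\star(i_t,\beta)\big)+w_t\Theta_{t+1}G^\star(i_t,\by)
\]
of the sum lies in $Q$, so $V\in\overline Q\subset K(D)$. By \eqref{down}, for every $\sigma$,
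\[
d_D(\gamma_\theta(\sigma,\tau))\leq4M(M+3)\|\theta\|_2.
\]
Thus $\cC$ is weakly excludable. In particular, when $\|\theta\|_2$ is small, no strategy of player~1 comes within $\delta/2$ of $\cC$ against $\tau$.\qed

\subsection{Condition \eqref{S} is Sufficient}

Assume Condition \eqref{S} and fix $\ep>0$. The set $D=\{z\in\ball:d_\cC(z)\leq\ep\}$ is nonempty, compact and convex, so $K=K(D)$ is a closed convex cone. Consider the auxiliary repeated game, without absorption, in which player~1 chooses a pair $a=(\bx,\alpha)$, player~2 chooses $\by\in\Delta(\bJ)$, and the payoff is the bilinear map
\[
u(a,\by)=G(\bx,\by)+G^\star(\alpha,\by).
\]
Part (b) of the next lemma is Blackwell's condition for $K$ in this game. Part (a) will dispose of the last term in \eqref{V}.

\begin{lemma}\label{polytope}
There is a polytope $A\subset\Delta(\bI)\times\cM(\bI)$ such that
\begin{enumerate}
\item[(a)] $G^\star(\bx,j)\in K$ for all $(\bx,\alpha)\in A$ and $j\in\bJ$;
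\item[(b)] for each $\by\in\Delta(\bJ)$, some $a\in A$ satisfies $u(a,\by)\in K$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} For each $\by$, Condition \eqref{S} gives a pair $a_\by=(\bx,\alpha)$ such that $d_\cC(\Phi(\bx,\alpha,\by,\beta))<\ep$ for all $\beta$.

Take for $\beta$ a mass $r$ at $j$. Then \eqref{up} gives $u(a_\by,\by)+rG^\star(\bx,j)\in K$. Dividing by $r$ and letting $r\to\infty$, we get $G^\star(\bx,j)\in K$.

Now take $\beta=0$. By continuity, $d_\cC(\Phi(\bx,\alpha,\by',0))<\ep$ for all $\by'$ in a neighborhood of $\by$, and there $u(a_\by,\by')\in K$ by \eqref{up}.

Finitely many of these neighborhoods cover $\Delta(\bJ)$. Let $A$ be the convex hull of the corresponding pairs. It satisfies (b) by construction, and (a) because $K$ is convex.\qed

\begin{proposition}\label{suf}
Let $M=\max\{|\alpha|:(\bx,\alpha)\in A\}$. For each evaluation $\theta$, player~1 has a strategy $\sigma$ such that, for every $\tau$,
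\[
d_\cC(\gamma_\theta(\sigma,\tau))\leq\ep+4(M+2)^2\|\theta\|_2.
\]
\end{proposition}

\noindent\textbf{Proof.} Player~1 plays the pairs $a_t=(\bx_t,\alpha_t)\in A$ that Blackwell's strategy selects in the auxiliary game. To define them, let $Z_0=0$ and $Z_t=\sum_{s\leq t}\theta_su(a_s,j_s)$. At stage $t\leq t^\star$, let $\pi$ be the projection of $Z_{t-1}$ on $K$, and let $q=Z_{t-1}-\pi$. For $k\in K$ we have $\pi+k\in K$, hence $\langle q,k\rangle\leq0$. By the minimax theorem and Lemma~\ref{polytope}(b),
\[
\min_{a\in A}\ \max_{\by\in\Delta(\bJ)}\langle q,u(a,\by)\rangle=\max_{\by\in\Delta(\bJ)}\ \min_{a\in A}\,\langle q,u(a,\by)\rangle\leq0.
\]
Let $a_t$ attain the minimum on the left. Whatever the action $j_t$,
\[
d_K(Z_t)^2\leq\|Z_t-\pi\|^2=\|q+\theta_tu(a_t,j_t)\|^2\leq d_K(Z_{t-1})^2+2(1+M)^2\theta_t^2.
\]
Summing, we obtain $d_K(Z_{t^\star})\leq\sqrt2\,(1+M)\|\theta\|_2$ on every play, where $Z_\infty=\lim_t Z_t$.

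By Lemma~\ref{polytope}(a), the vector $V$ in \eqref{V} is $\E Z_{t^\star}$ plus an element of $K$. Since $K+K\subset K$ and $d_K$ is convex,
\[
d_K(V)\leq d_K(\E Z_{t^\star})\leq\E\,d_K(Z_{t^\star})\leq\sqrt2\,(1+M)\|\theta\|_2.
\]
Lemma~\ref{payoff} and \eqref{down} now give
\[
d_D(\gamma_\theta(\sigma,\tau))\leq\big(2(1+M)+4M(M+3)\big)\|\theta\|_2\leq4(M+2)^2\|\theta\|_2.
\]
We conclude with $d_\cC\leq\ep+d_D$.\qed

\medskip

Since $\ep$ is arbitrary and $M$ does not depend on $\theta$, the set $\cC$ is weakly approachable. With Proposition~\ref{nec}, this proves Theorem~\ref{main}.

\begin{remark}\rm
The proof applies to any finite absorbing game, the class treated by Ragel~\cite{Rag}. There, the actions $(i,j)$ pay $g(i,j)\in\ball$ and cause absorption with probability $p^\star(i,j)\in[0,1]$, in which case all later stages pay some $h(i,j)\in\ball$. Put $g^\star(i,j)=p^\star(i,j)h(i,j)$, and let $t^\star$ be the stage at which absorption occurs. Identity \eqref{identity} still holds, as one sees by conditioning the event $\{t^\star=t\}$ on the past and on $(i_t,j_t)$. We still have $\Phi\in\ball$ and $\|G^\star\|\leq\sqrt2\,p^\star$, and the rest of the proof is unchanged.
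\end{remark}

\section{An Example}\label{sec:ex}

\begin{example}\rm
The following Big-Match game is taken from~\cite{FLP}. Player~1 chooses the row, only $T$ is quitting, and $\cC=\{0\}$.
\[
\begin{array}{c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{L}&\multicolumn{1}{c}{R}\\
\cline{2-3}
T^\star&1&0\\
\cline{2-3}
B&0&-1\\
\cline{2-3}
\end{array}
\]
For $\ep\in(0,1)$ the cone is $K=\{(v,s):|v|\leq\ep s\}$. Let $A$ consist of the pairs in which $\bx=B$ and $\alpha$ is a mass $r\in[0,1/\ep]$ at $T$. Then $G^\star(B,j)=0\in K$, and the auxiliary payoff is $(r,1+r)$ against $L$ and $(-1,1+r)$ against $R$.

Suppose that $Z_{t-1}=(v,s)\notin K$. If $v>0$, then $q$ is a positive multiple of $(1,-\ep)$, and $r=0$ gives $\langle q,u\rangle\leq0$ against both columns. If $v<0$, then $q$ is a positive multiple of $(-1,-\ep)$, and $r=1/\ep$ does so. This inequality is all that the proof of Proposition~\ref{suf} asks of $a_t$.

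In the $N$-stage game $\la_t=1/(N-t+1)$, so we obtain the following rule. If the first coordinate of $Z_{t-1}$ is negative, quit with probability $1/(1+\ep(N-t+1))$. Otherwise play $B$. $\Diamond$
\end{example}

\section{Conclusion}

Both parts of the theorem of Flesch, Laraki and Perchet follow from the decomposition in Lemma~\ref{payoff}. A constant pair gives exclusion, and the pairs selected by Blackwell's strategy give approachability. Once $A$ is known, the approaching strategy needs one projection and one matrix game per stage. Its error bound involves $A$ only through $M$, and not through the size of the finite cover. The argument does not address the sets that satisfy \eqref{N} but not \eqref{S}. The examples in~\cite{FLP} show that some of them are weakly approachable and some are not.

\begin{thebibliography}{9}

\bibitem{ABH} J.~Abernethy, P.~L. Bartlett and E.~Hazan.
Blackwell approachability and no-regret learning are equivalent.
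In \emph{Proceedings of the 24th Conference on Learning Theory}, 2011. arXiv:1011.1936.

\bibitem{Bla56} D.~Blackwell.
An analog of the minimax theorem for vector payoffs.
\emph{Pacific Journal of Mathematics}, 6:1--8, 1956.

\bibitem{FLP} J.~Flesch, R.~Laraki and V.~Perchet.
Approachability of convex sets in generalized quitting games.
\emph{Games and Economic Behavior}, 108:411--431, 2018.
We refer to the version arXiv:1609.08870.

\bibitem{KWZ} J.~Kwon, Y.~Wan and B.~Ziliotto.
Time-dependent Blackwell approachability and application to absorbing games.
arXiv:2303.04956, 2023.

\bibitem{Lar} R.~Laraki.
Explicit formulas for repeated games with absorbing states.
\emph{International Journal of Game Theory}, 39:53--69, 2010.

\bibitem{MPS} S.~Mannor, V.~Perchet and G.~Stoltz.
Set-valued approachability and online learning with partial monitoring.
\emph{Journal of Machine Learning Research}, 15:3247--3295, 2014.

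\bibitem{Rag} T.~Ragel.
Weak approachability of convex sets in absorbing games.
\emph{Mathematics of Operations Research}, 49:1372--1402, 2024.

\bibitem{Vie92} N.~Vieille.
Weak approachability.
\emph{Mathematics of Operations Research}, 17:781--791, 1992.

\bibitem{Zil} B.~Ziliotto.
Tauberian theorems for general iterations of operators: applications to zero-sum stochastic games.
arXiv:1609.02175, 2016.

\end{thebibliography}

\end{document}
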